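\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Finite automata against a stationary opponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory needed by Blackwell $\ep$-optimal strategies in zero-sum stochastic games when the opponent is stationary. Grand-Cl\'ement and Vieille proved that an automaton with two states suffices in product absorbing games. We show that finite automata suffice in all absorbing games, and we find the worst-case number of states up to an additive constant: for rewards in $[0,1]$, it lies between $c_*/\ep-1$ and $c_*/\ep+3$, with an explicit $c_*\approx0.0302$. This does not extend to all stochastic games. For each $L\ge2$, we construct a game with limit value $1$ in which no finite automaton guarantees more than $1/L$. If the threshold on the discount rate may depend on the opponent's strategy, however, then $O(1/\ep)$ states suffice in every stochastic game.
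\end{abstract}

\section{Introduction}

This paper asks whether a patient player can play a zero-sum stochastic game well with a finite memory, provided that the opponent is stationary.

The question comes from robust Markov decision processes (MDPs), in which nature picks a transition function at the outset and never changes it \cite{WKR,GPV}. In the associated game, the second player (P2) is confined to stationary strategies. A strategy of the first player (P1) is Blackwell $\ep$-optimal if it secures the discounted value up to $\ep$ against all of these, for all small discount rates. Such strategies exist by the theorem of Mertens and Neyman \cite{MN}, whose construction uses an unbounded counter.

Against an unrestricted opponent, finite automata already fail in the Big Match. Hansen, Ibsen-Jensen and Neyman showed that a finite private memory together with a clock suffices in absorbing games \cite{HIN21}, and that $O(\log t)$ memory states in the first $t$ stages suffice in general \cite{HIN25}. Grand-Cl\'ement and Vieille \cite{GV} discovered that a stationary opponent can be much easier to face. Their main theorem states that in \emph{product} absorbing games a two-state automaton that ignores all actions is Blackwell $\ep$-optimal, although Markovian strategies may not be. They also exhibit an absorbing game in which P1 must react to P2's actions, which leaves open whether finite memory suffices outside the product class. Related positive results concern the average payoff and need further assumptions: a known support and a lower bound on positive transition probabilities in \cite{KPR}, or weak communication and unbounded memory in \cite{WS}.

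We settle the question for absorbing games and for general games. In every absorbing game, P1 has a Blackwell $\ep$-optimal automaton with at most $c_*/\ep+3$ states, and this bound cannot be lowered by more than four states. In general stochastic games, finite automata may guarantee an arbitrarily small fraction of the value. This failure is entirely due to the requirement that one threshold on the discount rate serve for all stationary strategies. Without that requirement, $O(1/\ep)$ states are enough in every game.

\paragraph{Outline.}
Section \ref{sec setup} gives the model and the results. Section \ref{sec abs} treats absorbing games, first through an example and then in general. Section \ref{sec counter} constructs the games in which automata fail, and Section \ref{sec point} proves the positive result for general games. Section \ref{sec rmdp} returns to robust MDPs.

\section{Setup and main results}\label{sec setup}

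\subsection{Setup}

A stochastic game has finite sets $S$, $A$, $B$ of states and actions, rewards $r:S\times A\times B\to[0,1]$ and transitions $p:S\times A\times B\to\Delta(S)$. In stage $t\ge1$, both players know the state $s_t$ and the past play, and they simultaneously choose $a_t$ and $b_t$. Then P1 receives $r_t=r(s_t,a_t,b_t)$, and $s_{t+1}$ has law $p(\cdot\mid s_t,a_t,b_t)$. Functions of actions are extended multilinearly.

Let $\lambda\in(0,1)$, and let $\Theta$ be a random stage, independent of the play, with $\prob(\Theta=t)=\lambda(1-\lambda)^{t-1}$. The discounted payoff of a strategy $\sigma$ against a stationary strategy $y\in\Delta(B)^S$ is
\[\gamma_\lambda(s,\sigma,y)=\E_{s,\sigma,y}\Big[\sum_{t\ge1}\lambda(1-\lambda)^{t-1}r_t\Big]=\E_{s,\sigma,y}[r_\Theta].\]
By \cite{Sh}, the discounted game has a value $v_\lambda$, and P1 has a stationary strategy $x_\lambda$ such that
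\begin{equation}\label{shapley}
v_\lambda(s)\le\lambda r(s,x_\lambda,b)+(1-\lambda)\,pv_\lambda(s,x_\lambda,b)\qquad\text{for all }s,b,
\end{equation}
where $pw(s,a,b):=\sum_{s'}p(s'\mid s,a,b)w(s')$. By \cite{BK}, the limit $v:=\lim_{\lambda\to0}v_\lambda$ exists.

We use two classical formulas \cite[Chapter 6, \S3]{FW}. Consider a Markov chain with transition matrix $Q$ on a finite set $Z$, and let $\emptyset\ne W\subseteq Z$. A \emph{$W$-forest} is a map $\psi:Z\setminus W\to Z$ whose iterates lead every state to $W$. Its weight is $\prod_{z\notin W}Q(z,\psi(z))$.
\begin{description}
\item[F1] If the chain is irreducible, the invariant probability of $z$ is proportional to the total weight of the $\{z\}$-forests.
\item[F2] If $W$ is accessible from every state, the probability from $z$ of entering $W$ at $w$ is the total weight of the $W$-forests leading $z$ to $w$, divided by the total weight of all $W$-forests.
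\end{description}

\subsection{Definitions}

\begin{definition}
A strategy $\sigma$ is \emph{Blackwell $\ep$-optimal} if there is $\lambda_0>0$ such that $\gamma_\lambda(s,\sigma,y)\ge v_\lambda(s)-\ep$ for all $\lambda<\lambda_0$, $s\in S$ and $y\in\Delta(B)^S$. It is \emph{pointwise $\ep$-optimal} if the same holds with $\lambda_0$ allowed to depend on $y$.
\end{definition}

The first notion is the one studied in \cite{GV}, and it implies the second.

An \emph{automaton} consists of a finite set $K$ of internal states, an initial distribution on $K$, an action rule $f:K\times S\to\Delta(A)$ and a transition rule $\pi:K\times S\times A\times B\times S\to\Delta(K)$. In stage $t$ it plays $f(k_t,s_t)$ and draws $k_{t+1}$ from $\pi(k_t,s_t,a_t,b_t,s_{t+1})$. Its \emph{size} is $|K|$. If $\sigma$ is an automaton and $y$ is stationary, then $(s_t,k_t)$ is a finite Markov chain. Hence $\gamma(s,\sigma,y):=\lim_{\lambda\to0}\gamma_\lambda(s,\sigma,y)$ exists and equals the expected long-run average reward.

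A game is \emph{absorbing} if all states but one are absorbing. We then omit the non-absorbing state from the notation, and automata are as in \cite{GV}. As usual, the reward in an absorbing state $s^*$ is taken to be a constant $r(s^*)$. We write $p^*(a,b)$ for the probability of absorption, and $g^*(a,b):=\sum_{s^*}p(s^*\mid a,b)r(s^*)$. The game is \emph{product absorbing} if $\{p^*>0\}$ is a product subset of $A\times B$.

\subsection{Main results}

For $\omega\in(0,1]$, set
\[\phi_+(\omega):=\max_{z\ge0}\ z\,\frac{\omega e^{-z}}{1+\omega e^{-z}},\qquad
\phi_-(\omega):=\max_{z\ge0}\ z\,\frac{1-\omega e^{z}}{1+\omega e^{z}}.\]
Both functions are continuous. The first increases from the limit $0$ at $\omega=0$, and the second decreases to $\phi_-(1)=0$. They therefore cross at a unique point $\omega_*$, and we define
\[c_*:=\tfrac14\phi_+(\omega_*)=\tfrac14\phi_-(\omega_*).\]
Numerically, $\omega_*\approx0.37$ and $c_*\approx0.0302$.

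\begin{theorem}\label{th abs}
Let $\ep>0$.
\begin{itemize}
\item In every absorbing game, P1 has a Blackwell $\ep$-optimal automaton of size at most $c_*/\ep+3$.
\item In the absorbing game of Table 1 below, every Blackwell $\ep$-optimal automaton, and even every pointwise $\ep$-optimal one, has size at least $c_*/\ep-1$.
\end{itemize}
\end{theorem}

One might expect finite automata to suffice in all stochastic games. Our second result shows that this is false for every $\ep<1$.

\begin{theorem}\label{th counter}
For each $L\ge2$ there is a stochastic game with $2L+1$ non-absorbing states, and a state $s_0$ with $v(s_0)=1$, such that every automaton $\sigma$ satisfies
\[\limsup_{\lambda\to0}\ \inf_{y\in\Delta(B)^S}\gamma_\lambda(s_0,\sigma,y)\le\frac1L.\]
In particular, no automaton is Blackwell $\ep$-optimal if $\ep<1-1/L$.
\end{theorem}

The stationary strategy that defeats $\sigma$ varies with $\lambda$. Our last result shows that this cannot be avoided.

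\begin{theorem}\label{th point}
For each stochastic game there is a constant $c$ such that, for each $\ep\in(0,1]$, P1 has a pointwise $\ep$-optimal automaton of size at most $c/\ep$.
\end{theorem}

By Theorem \ref{th abs}, the order $1/\ep$ is optimal here too.

\section{Blackwell optimality in absorbing games}\label{sec abs}

We prove the second statement of Theorem \ref{th abs} in Section \ref{sec lower}, and the first in Section \ref{sec upper}.

\subsection{A Big Match with an exit}\label{sec lower}

The following game is used in \cite{GV} to rule out strategies that ignore P2's actions. The rows are \texttt{Top} and \texttt{Bottom}, the columns are \texttt{Left}, \texttt{Middle} and \texttt{Right}, and a star denotes absorption.
\[\begin{array}{|c|c|c|}\hline 1^*&0^*&\frac12^*\\ \hline 0&1&\frac12^*\\ \hline\end{array}\]
\begin{center}Table 1\end{center}
Here $v_\lambda=\frac12$: P2 can play \texttt{Right}, and P1 can play \texttt{Top} with probability $\lambda/(1+\lambda)$.

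\begin{proposition}\label{prop lower}
If an automaton of size $n$ is pointwise $\ep$-optimal in this game, then $\ep\ge c_*/(n+1)$.
\end{proposition}

Fix such an automaton $\sigma$. For $\xi\in\mathbb R$, let $y_\xi$ play \texttt{Left} with probability $p_\xi:=e^\xi/(1+e^\xi)$ and \texttt{Middle} otherwise. Let $q(\xi)$ be the probability that \texttt{Top} is ever played against $y_\xi$. The next lemma is a version of the bound of Hellman and Cover \cite{HC} on tests with finite memory. The use of forests for such bounds goes back to Leighton and Rivest \cite{LR}.

\begin{lemma}\label{lem lip}
Either $q\equiv0$, or $q\equiv1$, or $\xi\mapsto\ln\frac{q(\xi)}{1-q(\xi)}$ is finite and $n$-Lipschitz.
\end{lemma}

\begin{proof}
The set of internal states from which \texttt{Top} is never played does not depend on $\xi$. Stop the chain of internal states when it enters this set or when \texttt{Top} is played. There remain $n'\le n$ transient states, and their transition probabilities are linear forms in $(p_\xi,1-p_\xi)$ with nonnegative coefficients. By \textbf{F2}, $q=N_1/(N_1+N_2)$, where $N_1$ and $N_2$ are homogeneous polynomials of degree $n'$ in $(p_\xi,1-p_\xi)$ with nonnegative coefficients. If neither is zero, $q/(1-q)$ is a ratio of two polynomials in $e^\xi$ of degree at most $n$ with nonnegative coefficients. The logarithm of each has its $\xi$-derivative in $[0,n]$.
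\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lower}]
Against $y_\xi$, the expected absorbing payoff given that \texttt{Top} is played is $p_\xi$. If it is never played, the average reward is $1-p_\xi$ almost surely. So $\gamma(\sigma,y_\xi)=\frac12-(p_\xi-\frac12)(1-2q(\xi))$.

Now let P2 play \texttt{Right} with probability $\eta>0$ and $y_\xi$ otherwise. The game ends in $\frac12^*$ unless \texttt{Top} comes strictly before \texttt{Right}. As $\eta\to0$, the limit payoff thus tends to $\frac12+(p_\xi-\frac12)q(\xi)$. Since $p_\xi-\frac12=\frac12\tanh(\xi/2)$, we obtain for all $\xi>0$
\begin{equation}\label{two}
\ep\ge\tfrac12\tanh(\xi/2)\,\max\{q(-\xi),\,1-2q(\xi)\}.
\end{equation}
If $q\equiv0$ or $q\equiv1$, this gives $\ep\ge\frac12$. Otherwise, set $\omega:=q(0)/(1-q(0))$.

Let $z_+,z_->0$ attain the maxima in $\phi_+(\omega_*)$ and $\phi_-(\omega_*)$. We have $z_+\le2$, because the function being maximized decreases on $[2,\infty)$. Also $\phi_-(e^{-2})\ge\tanh\frac12>e^{-3}\ge\phi_+(e^{-2})$, so that $z_-<\ln(1/\omega_*)<2$.

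If $\omega\ge\omega_*$, the odds of $q(-z_+/n)$ are at least $\omega_*e^{-z_+}$ by Lemma \ref{lem lip}, hence $q(-z_+/n)\ge4c_*/z_+$. If $\omega<\omega_*$, the odds of $q(z_-/n)$ are at most $\omega_*e^{z_-}$, hence $1-2q(z_-/n)\ge4c_*/z_-$. In both cases \eqref{two} gives, for some $z\in(0,2]$,
\[\ep\ge\frac{2c_*}{z}\tanh\frac{z}{2n}\ge c_*\tanh\frac1n\ge\frac{c_*}{n+1}.\]
The last two steps use the concavity of $\tanh$ on $\mathbb R_+$ and $\tanh u\ge u/(1+u)$.
\end{proof}

\subsection{Blackwell $\ep$-optimal automata in absorbing games}\label{sec upper}

The first statement of Theorem \ref{th abs} is the case $m=\lfloor c_*/\ep\rfloor+1$ of the following result.

\begin{proposition}\label{prop upper}
Let $m\ge1$ and $\ep>c_*/m$. In every absorbing game, P1 has a Blackwell $\ep$-optimal automaton of size $m+2$.
\end{proposition}

As in \cite{GV}, we start from a mixed action $x$ and a vector of intensities $\alpha$, of the kind that appear in Laraki's formula for $v$ \cite{La}. We decide whether to use $\alpha$ by means of a birth-and-death counter with slow exits at both ends, in the manner of \cite{HC}.

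Fix $\eta>0$ with $4\eta<\ep-c_*/m$, and set $w:=v-2\eta$. If $w\le0$, every strategy is Blackwell $\ep$-optimal, so we assume $w\in(0,1)$. Set $G:=g^*-wp^*$, so that $-wp^*\le G\le(1-w)p^*$. Inequality \eqref{shapley} for the discount rate $\mu$ reads
\[\mu\big(r(x_\mu,b)-v_\mu\big)+(1-\mu)\big(g^*(x_\mu,b)-v_\mu p^*(x_\mu,b)\big)\ge0.\]
Let $x$ be a limit point of $x_\mu$ as $\mu\to0$. Fix $\mu$ with $|v_\mu-v|\le\eta$ and $\|x_\mu-x\|_1\le\eta$, and set $\bar\alpha:=(1-\mu)/\mu$ and $\alpha:=\bar\alpha x_\mu$. The inequality above, in the limit and at this $\mu$, gives
\begin{equation}\label{xalpha}
G(x,b)\ge0\quad\text{and}\quad r(x,b)-w+G(\alpha,b)\ge0\qquad\text{for all }b.
\end{equation}
Define
\[u(b):=\max\{-G(\alpha,b),0\},\qquad d(b):=\max\{w-r(x,b),0\}.\]
By \eqref{xalpha}, at most one of the two is nonzero, and
\begin{equation}\label{ud}
u(b)\le\min\{1-w,\ wp^*(\alpha,b)\},\qquad d(b)\le\min\{w,\ (1-w)p^*(\alpha,b)\}.
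\end{equation}

\paragraph{The automaton.}
Let $\kappa:=\eta/(1+\bar\alpha)$. The internal states are $0,1,\dots,m$ and an absorbing state $k^*$. The initial state is $0$.
\begin{itemize}
\item In state $0$, P1 plays $(1-\kappa\omega_*\bar\alpha)x+\kappa\omega_*\alpha$. In all other states, P1 plays $x$.
\item After action $b$ of P2, a state $k\in\{0,\dots,m\}$ moves to $k+1$ with probability $u(b)$ if $k<m$, and to $k-1$ with probability $d(b)$ if $k>0$. State $m$ moves to $k^*$ with probability $\kappa$. Otherwise the state is unchanged.
\end{itemize}
This is well defined since $\kappa\le1-w$ and $\kappa\bar\alpha\le1$. Call this automaton $\sigma$. Fix $y\in\Delta(B)$, and write $u:=u(y)$ and $d:=d(y)$ for the averages under $y$. Set $D:=u-d$ and $P:=p^*(\alpha,y)$.

\begin{claim}\label{claim1}
One has $-G(\alpha,y)\le D\le r(x,y)-w$ and $|D|\le P$. If $u,d>0$, then for every $\omega\ge0$,
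\begin{equation}\label{key}
\frac{|D|}{1+\omega P}\le\frac{|\ln(u/d)|}{4(1+\omega)}.
\end{equation}
\end{claim}

\begin{proof}
The first two inequalities hold for each pure $b$ by \eqref{xalpha}, hence for $y$. Since $u(b)d(b)=0$, averaging \eqref{ud} gives $\frac u{1-w}+\frac dw\le1$ and $\frac uw+\frac d{1-w}\le P$. By the Cauchy--Schwarz inequality, $(\sqrt u+\sqrt d)^2\le\min\{1,P\}$. Hence $|D|\le P$ and, if $u,d>0$,
\[|D|=(\sqrt u+\sqrt d)^2\tanh\frac{|\ln(u/d)|}4\le\min\{1,P\}\frac{|\ln(u/d)|}4.\]
It remains to note that $\min\{1,P\}/(1+\omega P)\le1/(1+\omega)$.
\end{proof}

Call stage $t$ \emph{live} if $t<\Theta$ and $s_t$ is non-absorbing. Let $V_k$ be the expected number of live stages with internal state $k$. Set
\[F:=\kappa V_m,\qquad I:=\kappa\omega_*V_0,\qquad\lambda':=\lambda/(1-\lambda).\]

\begin{claim}\label{claim2}
One has $0\le uV_k-dV_{k+1}\le1$ for $0\le k<m$, and $F+IP\le1$. Moreover,
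\begin{equation}\label{pay}
\gamma_\lambda(\sigma,y)-w\ge-DI+\min\{D,0\}\Big(F+\lambda'\sum_{k=0}^mV_k\Big)-\kappa\bar\alpha.
\end{equation}
\end{claim}

\begin{proof}
The live stages form an initial segment. During them, the number of moves from $k$ to $k+1$ exceeds the number of moves from $k+1$ to $k$ by $0$ or $1$. Taking expectations gives the first assertion.

Next, $F$ is the probability of moving to $k^*$ in a live stage. The probability of absorption in a live stage with internal state $0$ is at least $IP$. These two events are disjoint, so $F+IP\le1$.

Finally, $\lambda'V_k$ is the probability that $s_\Theta$ is non-absorbing and $k_\Theta=k$. Therefore $\sum_{k\in K}\lambda'V_k\le1$, $\lambda'V_{k^*}\le F$, and
\[\gamma_\lambda(\sigma,y)-w=\sum_{k\in K}V_k\Big(\lambda'\big(r(f(k),y)-w\big)+G(f(k),y)\Big).\]
By \eqref{xalpha} and Claim \ref{claim1}, for $k\ne0$ we have $r(f(k),y)-w\ge D$ and $G(f(k),y)\ge0$. For $k=0$ the lower bounds are $D-\kappa\bar\alpha$ and $-\kappa\omega_*D$. This gives \eqref{pay}.
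\end{proof}

\begin{proof}[Proof of Proposition \ref{prop upper}]
We show that
\begin{equation}\label{goal}
\gamma_\lambda(\sigma,y)\ge w-\frac{c_*}m-\kappa(1+\bar\alpha)-\frac{\lambda'(m+1)}{\kappa\omega_*}.
\end{equation}
This suffices, because the right-hand side does not depend on $y$ and tends to $v-3\eta-c_*/m>v-\ep$. If $D=0$, \eqref{goal} follows at once from \eqref{pay}. When $u>0$, we write $\omega:=\omega_*(d/u)^m$.

\smallskip\noindent\textbf{Case 1: $D>0$.}
Iterating $V_k\le(d/u)V_{k+1}+1/u$ gives $V_0\le(d/u)^mV_m+1/D$. So $I\le\omega F+\kappa/D$. With $F\le1-IP$, this yields
\[DI\le\frac{D\omega}{1+\omega P}+\kappa.\]
If $d=0$, the fraction vanishes. Otherwise $\omega=\omega_*e^{-z}$ with $z:=m\ln(u/d)$, and by \eqref{key} the fraction is at most $\frac z{4m}\frac\omega{1+\omega}\le\frac{c_*}m$. So \eqref{pay} implies \eqref{goal}.

\smallskip\noindent\textbf{Case 2: $D<0$.}
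Now $V_{k+1}\le(u/d)V_k\le V_k$. Since $|D|\le P$ and $IP\le1$,
\[|D|\sum_{k=0}^mV_k\le(m+1)PV_0\le\frac{m+1}{\kappa\omega_*}.\]
It remains to show that $|D|(F-I)\le c_*/m$. If $u=0$, then $F=0$. Otherwise $I\ge\omega F$, so that $F-I\le(1-\omega)F$ and $F\le1/(1+\omega P)$. We may thus assume $\omega<1$. Writing $\omega=\omega_*e^z$ with $z:=m\ln(d/u)$, \eqref{key} gives
\[|D|(F-I)\le\frac z{4m}\,\frac{1-\omega}{1+\omega}\le\frac{c_*}m.\qedhere\]
\end{proof}

\section{Blackwell optimality for stochastic games}\label{sec counter}

We now prove Theorem \ref{th counter}. In the game below, P1 repeatedly chooses among $L$ rows. Each row may lead to a state that P1 can leave either quickly, at some risk, or safely, after a long wait. We give P2 a choice of $L$ scenarios, in each of which P1 can afford to wait for only one of the rows. An automaton turns out to be unable to tell the scenarios apart in time.

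\subsection{The game}

A \emph{gate of order $n$} is a state in which both players choose from $\{0,\dots,n-1\}$. If $b<a$, the play stays in the gate. If $b=a$, it moves to $s_0$. If $b>a$, it is absorbed. In a \emph{good} gate the reward is $1$ and absorption leads to $1^*$. In a \emph{bad} gate the reward is $0$ and absorption leads to $0^*$. This triangular pattern is a known device for producing fractional powers of a small parameter; see \cite{Ko} and the Purgatory games of \cite{HIM}.

For $i\in\{0,\dots,L-1\}$, write $i':=i+1\bmod L$. The non-absorbing states are $s_0$ and, for each $i$, a good gate $s_i^+$ of order $n_i^+$ and a bad gate $s_i^-$ of order $n_i^-$. In $s_0$ the reward is $0$, and both players choose from $\{0,\dots,L-1\}$. The action pair $(i,i)$ leads to $s_i^+$, the pair $(i,i')$ leads to $s_i^-$, and all other pairs stay in $s_0$. Duplicating actions makes the action sets equal across states.

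To define the orders, set $N:=2L-1$, $h:=9^{-L}/(2L)$, $M:=2/h$, and
\[E_j:=1-3^{-j}\quad(0\le j\le N),\qquad e_i^+:=E_{L+i}-E_i,\qquad e_i^-:=E_{L+i}-E_{i'}.\]
Let $n_i^+:=\lfloor M/e_i^+\rfloor+1$ and $n_i^-:=\lfloor M/e_i^-\rfloor$. Since $e_i^\pm\in(h,1)$ and $Mh=2$,
\begin{equation}\label{orders}
n_i^+(e_i^+-h)<M<n_i^+e_i^+,\qquad n_i^-e_i^-\le M<n_i^-(e_i^-+h).
\end{equation}
Throughout this section, $\lambda=\zeta^M$ and limits are taken as $\zeta\to0$. A \emph{round} is a stage in $s_0$ together with the visit to a gate that follows it, if any.

\begin{lemma}\label{lem value}
One has $v(s_0)=1$.
\end{lemma}

\begin{proof}
Say that the play is \emph{decided} when it is absorbed or reaches stage $\Theta$, whichever comes first. It is won if $r_\Theta=1$ and lost otherwise.

In a gate of order $n$, let P1 play $a$ with probability $x(a)$ proportional to $\tau^{n-1-a}$, where $\tau:=\lambda^{1/n}$. We assume $\tau\le\frac12$. Against $b$, the play returns to $s_0$ undecided with probability $(1-\lambda)x(b)$, and it is decided with probability $\lambda+(1-\lambda)\sum_{a<b}x(a)$. Since $x(a-1)=\tau x(a)$ and $\tau x(0)\le\lambda\le2\tau x(0)$, the ratio of the second probability to the first lies in $[\tau,6\tau]$. Whatever P2 does, a visit therefore decides the play with a probability in $[\tau/2,6\tau]$.

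In $s_0$, let P1 play $i$ with probability proportional to $\zeta^{E_N-E_{L+i}}$. Consider a round in which P2 plays $j$ in $s_0$, and let $i$ satisfy $i'=j$. By \eqref{orders}, the play is lost in this round with probability at most
\[\lambda+6\zeta^{E_N-E_{L+i}+M/n_i^-}\le7\zeta^{E_N-E_j}.\]
It is won in this round with probability at least a constant times $\zeta^{E_N-E_{L+j}+M/n_j^+}$, and this exponent is strictly smaller than $E_N-E_j$. The ratio of the two probabilities thus tends to $0$, uniformly over rounds and strategies of P2. Hence $v_\lambda(s_0)\to1$.
\end{proof}

\subsection{The stationary strategies of P2}

Fix an automaton $\sigma$ and a number $\theta\in(0,1)$. For $l\in\{0,\dots,L-1\}$, \emph{scenario $l$} is defined as follows. For $0\le i<L$, let $\delta_i:=l-i\bmod L$ and
\[\xi_i:=\zeta^{E_i+2h(\delta_i-\delta_0)},\qquad\xi_{L+i}:=\zeta^{E_{L+i}+2h(\delta_i-\delta_0)-h}.\]
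The exponent of $\xi_j$ is within $9^{-L}$ of $E_j$. For $j<N$, both $E_{j+1}-E_j$ and $2E_{j+1}-E_j-E_N$ are at least $6\cdot9^{-L}$. In every scenario, therefore,
\begin{equation}\label{scales}
\xi_0=1,\qquad\xi_{j+1}=o(\xi_j),\qquad\xi_{j+1}^2/\xi_j=o(\xi_N)\qquad(0\le j<N).
\end{equation}
The stationary strategy $y^l$ plays $j$ in $s_0$ with probability $y_j:=\xi_j/(\xi_0+\dots+\xi_{L-1})\sim\xi_j$. In $s_i^\pm$, it plays $b$ with probability proportional to $(\rho_i^\pm)^b$, where
\[\rho_i^+:=\theta\,\xi_{L+i}/\xi_i,\qquad\rho_i^-:=\xi_{L+i}/\xi_{i'}.\]
These ratios tend to $0$, and we assume that they are at most $\frac14$. We have $\rho_i^+=\theta\zeta^{e_i^+-h}$. For $i\ne l$ we have $\delta_i-\delta_{i'}=1$, so $\rho_i^-=\zeta^{e_i^-+h}$. By \eqref{orders},
\begin{equation}\label{times}
\lambda\,(\rho_i^+)^{-n_i^+}\to0\quad\text{for all }i,\qquad(\rho_i^-)^{n_i^-}/\lambda\to0\quad\text{for }i\ne l.
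\end{equation}

A return to $s_0$ from a gate of order $n$ is \emph{slow} if it occurs through $a=b=n-1$. For the analysis only, we \emph{mark} each slow return from $s_i^-$ independently with probability $\rho_i^-$. Let $T$ be the first stage in which an absorption or a mark occurs. The \emph{outcome} is $i$ if $s_T=s_i^-$, and it is $+$ if $s_T$ is a good gate. Let $\nu^l_\zeta$ be the law of the outcome under $(s_0,\sigma,y^l)$.

\begin{lemma}\label{lem pay}
The stage $T$ is almost surely finite, and $\gamma_\lambda(s_0,\sigma,y^l)\le\nu_\zeta^l(l)+4\theta+o(1)$.
\end{lemma}

\begin{proof}
Consider a visit to a gate of order $n$ with ratio $\rho$. Action $n-1$ of P2 ends the visit, and its probability lies in $[\rho^{n-1}/2,\rho^{n-1}]$. So the expected length of the visit is at most $2\rho^{1-n}$. If P1 plays $a<n-1$, absorption is between $\rho$ and $2\rho$ times as likely as a return. If $a=n-1$, absorption is impossible. The probabilities $q_0$, $q_1$, $q_2$ that the visit ends by absorption, by a slow return, or by another return thus satisfy $\rho q_2\le q_0\le2\rho q_2$. Hence
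\begin{equation}\label{visit}
q_0\le2\rho\qquad\text{and}\qquad q_0+\rho q_1\ge\rho(1-q_0)\ge\rho/2.
\end{equation}
For fixed $\zeta$, each round therefore produces an outcome with probability bounded away from $0$, and $T$ is finite.

Let $H_i$ be the expected number of stages before $T$ in which P1 plays $i$ in $s_0$. Up to $T$, the expected numbers of visits to $s_i^+$ and $s_i^-$ are $H_iy_i$ and $H_iy_{i'}$. By \eqref{visit},
\[H_iy_i\rho_i^+=\theta H_iy_{i'}\rho_i^-\le2\theta\,\nu^l_\zeta(i).\]
It follows that $\nu_\zeta^l(+)\le4\theta$. It also follows that the expected number of stages spent in good gates up to $T$ is at most $4\sum_i(\rho_i^+)^{-n_i^+}$.

If $r_\Theta=1$, then one of three events occurs.
\begin{itemize}
\item $\Theta\le T$ and $s_\Theta$ is a good gate. Since $\prob(\Theta=t)\le\lambda$, this has probability at most $4\lambda\sum_i(\rho_i^+)^{-n_i^+}$.
\item A mark occurs before $\Theta$ in a gate $s_i^-$ with $i\ne l$. In any given stage, a mark in $s_i^-$ has probability at most $(\rho_i^-)^{n_i^-}$. So this event has probability at most $\sum_{i\ne l}(\rho_i^-)^{n_i^-}/\lambda$.
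\item The outcome is $l$ or $+$.
\end{itemize}
The first two probabilities tend to $0$ by \eqref{times}.
\end{proof}

\subsection{On automata facing the $L$ scenarios}

Let $\xi_0,\dots,\xi_N$ satisfy \eqref{scales}. A nonnegative function of $\zeta$ has \emph{type $(c,j)$} if it is equivalent to $c\,\xi_j$ with $c>0$. It has \emph{type $0$} if it is $o(\xi_N)$. A finite sum of typed functions is typed, and its type is determined by those of the summands.

\begin{lemma}\label{lem types}
Consider a Markov chain depending on $\zeta$, with a finite set $K$ of transient states and a finite set $W$ of terminal states. Assume that all transition probabilities $Q(k,z)$ with $k\in K$ and $z\ne k$ are typed, and that no $Q(k,W)$ has type $0$. Then, from each initial state, the law of the terminal state converges. The limit depends only on the types, and not on $\xi_0,\dots,\xi_N$.
\end{lemma}

\begin{proof}
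We argue by induction on $|K|$, the case $K=\emptyset$ being trivial. No sum $R(k):=\sum_{z\ne k}Q(k,z)$ has type $0$. Choose $k$ for which $R(k)$ has type $(c,j)$ with $j$ minimal. Then all transition probabilities between distinct states are $O(\xi_j)$. The chain observed outside $k$ has transition probabilities
\[Q(k',z)+\frac{Q(k',k)\,Q(k,z)}{R(k)}.\]
If one factor in the numerator has exact order $\xi_j$, the fraction is the other factor times a function with a positive limit, which the types determine. Otherwise the fraction has type $0$. Indeed, it is $O(\xi_{j+1}^2/\xi_j)$ if $j<N$, and both factors have type $0$ if $j=N$.

The new chain thus satisfies the assumptions, and its types are determined by the old ones. This proves the result for initial states other than $k$. It follows for $k$, because each $Q(k,z)/R(k)$ has a limit determined by the types.
\end{proof}

\begin{lemma}\label{lem same}
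The law $\nu_\zeta^l$ converges to a limit $\nu$ that does not depend on $l$.
\end{lemma}

\begin{proof}
Observe the internal state of $\sigma$ at the start of each round, until $T$. This is a Markov chain on $K$ whose terminal states are the outcomes.

During a visit to a gate with ratio $\rho$, the internal state follows a finite chain whose transition probabilities are rational functions of $\rho$. Given the internal state on entry, the probability of an outcome is therefore a rational function $\varphi(\rho)$. So is the probability of an unmarked return with any given internal state. These functions do not depend on $l$. Since they are bounded, each is either identically zero or equivalent to $c\rho^d$ as $\rho\to0$, with $c>0$ and $d\ge0$ an integer.

Each transition probability over a round is a combination of terms $y_j$, $y_i\varphi(\rho_i^+)$ and $y_{i'}\varphi(\rho_i^-)$, with nonnegative coefficients that depend only on $\sigma$. Each nonzero term is equivalent to $c\,\xi_j(\xi_{L+i}/\xi_j)^d$ for some $c>0$, $i,j<L$ and $d\ge0$ independent of $l$. Its type is $(c,j)$ if $d=0$ and $(c,L+i)$ if $d=1$. If $d\ge2$, its type is $0$ by \eqref{scales}. The types are thus the same in all scenarios.

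Finally, each internal state plays some row $i$ with positive probability. By \eqref{visit}, its probability of an outcome in the current round is at least a constant times $\xi_{L+i}$. So Lemma \ref{lem types} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th counter}]
Choose $l$ with $\nu(l)\le1/L$. By Lemmas \ref{lem pay} and \ref{lem same},
\[\limsup_{\lambda\to0}\ \inf_y\gamma_\lambda(s_0,\sigma,y)\le1/L+4\theta.\]
Since $\theta$ is arbitrary and $v(s_0)=1$ by Lemma \ref{lem value}, the theorem follows.
\end{proof}

\section{Pointwise optimality for stochastic games}\label{sec point}

We prove Theorem \ref{th point}. Since $y$ is now fixed before $\lambda$ tends to $0$, P1 can spend any amount of time learning, as long as this does not lower $v$. Our automaton learns inside sets of states on which $v$ is constant, and then decides whether to stay or to leave. This alternative between staying and leaving is familiar from the study of equilibria, see \cite{Vi}.

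\subsection{Classes and options}

Let $x$ be the limit of $x_\lambda$ along a sequence $\Lambda$ of discount rates tending to $0$, and fix $\delta\in(0,1)$. From now on, playing $a$ in state $s$ means playing $(1-\delta)x_s+\delta a$, and $r$ and $p$ are redefined accordingly. The values $v_\lambda$ and $v$ remain those of the original game. The transitions of our automaton will not depend on its own actions, so it is also an automaton of the original game, with the same size and payoffs.

For small $\lambda\in\Lambda$ we have $x_\lambda\ge(1-\delta)x$, so $x_\lambda$ is a mixture of the new actions. Hence \eqref{shapley} gives two properties.
\begin{description}
\item[Q1] For all $s,a,b$, one has $pv(s,x_s,b)\ge v(s)$ and $pv(s,a,b)\ge v(s)-\delta$.
\item[Q2] For small $\lambda\in\Lambda$, each $s$ and each $y_s\in\Delta(B)$, there is $a$ with $v_\lambda(s)\le\lambda r(s,a,y_s)+(1-\lambda)pv_\lambda(s,a,y_s)$.
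\end{description}

The automaton stores, for each $s$, the set $B_s$ of actions that P2 has used so far in $s$. Stage $t$ is a \emph{surprise} if $b_t\notin B_{s_t}$. There are at most $|S||B|$ surprises. The following notions depend only on the current sets $(B_s)$.

An action $a$ is \emph{neutral} in $s$ if $B_s\ne\emptyset$ and, for all $b\in B_s$, $p(\cdot\mid s,a,b)$ is supported by $\{v=v(s)\}$. The \emph{default} mixed action in $s$ is uniform over the neutral actions if there are any, and is $x_s$ otherwise. Draw an edge from $s$ to $s'$ if $p(s'\mid s,a,b)>0$ for some neutral $a$ and some $b\in B_s$. A \emph{class} is a closed, strongly connected set of states in this graph, each of which has a neutral action. Classes are disjoint, and $v$ takes a single value $v(C)$ on a class $C$.

Fix a stationary strategy $y$, and let $\bar y_s$ be $y_s$ conditioned on $B_s$ when $B_s\neq\emptyset$. Almost surely, the support of $\bar y_s$ is $B_s$. A class $C$ has two kinds of \emph{options} $o$, each with a \emph{worth} $q_o\in[0,1]$.
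\begin{itemize}
\item An \emph{exit} is a pair $(s,a)$ with $s\in C$ and $a$ not neutral in $s$. Its worth is the expectation of $v(s')$ under $p(\cdot\mid s,a,\bar y_s)$, conditional on $v(s')\ne v(s)$.
\item A \emph{cycle} is a set $R\subseteq C$ with neutral actions $(a_s)_{s\in R}$, such that $R$ is a recurrent class under these actions and $\bar y$. Its worth is the long-run average reward on $R$.
\end{itemize}
The set $O_C$ of options is known to P1, but their worths depend on $y$.

\begin{lemma}\label{lem option}
Each class $C$ has an option of worth at least $v(C)$.
\end{lemma}

\begin{proof}
Suppose that no exit qualifies. Then $pv(s,a,\bar y_s)<v(s)$ for all $s\in C$ and all non-neutral $a$. For small $\lambda\in\Lambda$, the actions given by \textbf{Q2} against $\bar y$ are therefore neutral on $C$. Along a subsequence they form a fixed profile $(a_s)_{s\in C}$. Iterating \textbf{Q2} shows that the discounted payoff of this profile against $\bar y$ is at least $v_\lambda$ on $C$. In the limit, each of its recurrent classes in $C$ has average reward at least $v(C)$.
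\end{proof}

The next lemma lets an automaton toss a coin of bias exactly $q_o$. Lov\'asz and Winkler \cite{LW} used the tree formula in a similar way to sample from the invariant law of an unknown chain.

\begin{lemma}\label{lem coin}
For each $o\in O_C$ there are functions $0\le U_o\le W_o\le1$ on $\prod_{s\in C}B_s$, independent of $y$, such that $\E[W_o(\beta)]>0$ and $q_o=\E[U_o(\beta)]/\E[W_o(\beta)]$ when $\beta$ has law $\bigotimes_{s\in C}\bar y_s$.
\end{lemma}

\begin{proof}
For an exit $(s,a)$, let $W_o(\beta)$ and $U_o(\beta)$ be the sums of $p(s'\mid s,a,\beta_s)$ and of $p(s'\mid s,a,\beta_s)v(s')$ over the states $s'$ with $v(s')\ne v(s)$.

For a cycle, let $w_s(\beta)\in[0,1]$ be the total weight of the $\{s\}$-forests of the chain on $R$ with transitions $p(\cdot\mid s',a_{s'},\beta_{s'})$. This weight does not depend on $\beta_s$. By independence, its expectation is the corresponding weight for $\bar y$. By \textbf{F1}, we may take
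\[W_o(\beta):=\frac1{|R|}\sum_{s\in R}w_s(\beta),\qquad U_o(\beta):=\frac1{|R|}\sum_{s\in R}w_s(\beta)\,r(s,a_s,\beta_s).\qedhere\]
\end{proof}

\subsection{A pointwise $\ep$-optimal automaton}

Fix $n\ge1$. Besides the sets $(B_s)$, the automaton $\sigma$ stores at most one \emph{adopted} option for each class. It plays the action specified by an adopted option in the states where there is one, and the default elsewhere. After a surprise, it updates $(B_s)$ and erases everything else.

In a class $C$ with no adopted option, $\sigma$ runs a \emph{selection}. Barring a surprise, the default keeps the play in $C$ and visits every state of $C$ repeatedly. The automaton draws a candidate $o\in O_C$ uniformly and repeats the following experiment. It records the action $\beta_s$ of P2 at the next visit to each $s\in C$. When $\beta$ is complete, it declares a success with probability $U_o(\beta)$, a failure with probability $W_o(\beta)-U_o(\beta)$, and nothing otherwise. It then erases $\beta$. A candidate that obtains $n$ successes before any failure is adopted. After a failure, a new candidate is drawn and the count restarts. Rules based on runs are classical for bandits with finite memory \cite{Ro}.

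Only the count of successes has a range that depends on $n$. So $\sigma$ has size at most $c_1n$, where $c_1$ depends only on $|S|$, $|A|$ and $|B|$.

The \emph{regret} of $o\in O_C$ is $\max\{v(C)-q_o,0\}$. Let $\ell_t$ be the sum of the regrets of all options adopted before stage $t$, including erased ones, and let $\ell:=\lim_t\ell_t$.

\begin{claim}\label{claim3}
One has $\E[\ell]\le c_2/n$, where $c_2$ depends only on $|S|$, $|A|$ and $|B|$.
\end{claim}

\begin{proof}
At most $|S|(|S||B|+1)$ selections are started. Consider one of them, and let $\bar q:=\max_{o\in O_C}q_o$. If $\bar q=0$, nothing is adopted. Otherwise, against $\bar y$, the samples $\beta$ are independent with the law of Lemma \ref{lem coin}, so $o$ is adopted with probability $q_o^n/\sum_{o'}q_{o'}^n\le(q_o/\bar q)^n$. A history without surprises is no more likely under $y$ than under $\bar y$, so this upper bound also holds against $y$. By Lemma \ref{lem option}, the expected regret of the selection is at most $\sum_o(\bar q-q_o)(q_o/\bar q)^n\le|O_C|/n$.
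\end{proof}

Let $g\in(0,1]$ be the least gap between distinct values of $v$, with $g:=1$ if $v$ is constant.

\begin{claim}\label{claim4}
For every $t$, one has $\E[v(s_t)]\ge v(s_1)-2\delta|S||B|-8\E[\ell]/g^2$.
\end{claim}

\begin{proof}
Write $X_t:=v(s_t)$. Condition on the past, including internal states, and suppose that $\ell_t\le g^2/4$. We will use the identity
\[X_{t+1}^2-X_t^2=2X_t(X_{t+1}-X_t)+(X_{t+1}-X_t)^2.\]
Given that stage $t$ is not a surprise, $b_t$ has law $\bar y_{s_t}$. Let $\chi$ be the conditional probability that $X_{t+1}\ne X_t$. P1 plays neutral actions, or $x_{s_t}$, or an exit of regret at most $\ell_t$. In each case the conditional expectations satisfy
\begin{equation}\label{drift}
\E[X_{t+1}-X_t]\ge-\ell_t\chi,\qquad\E[X_{t+1}^2-X_t^2]\ge(g^2-2\ell_t)\chi\ge g^2\chi/2.
\end{equation}
Given that stage $t$ is a surprise, these two expectations are at least $-\delta$ and $-2\delta$ by \textbf{Q1}.

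Set $\Phi(X,z):=X+2zX^2/g^2$ if $z\le g^2/4$, and $\Phi(X,z):=2$ otherwise. This function is nondecreasing in $z$, and $\Phi(X,z)\le X+8z/g^2$. By the above, the expected increment of $\Phi(X_t,\ell_t)$ is nonnegative given no surprise, and at least $-2\delta$ given a surprise. Hence $\E[\Phi(X_t,\ell_t)]\ge v(s_1)-2\delta|S||B|$.
\end{proof}

\begin{claim}\label{claim5}
Almost surely, the long-run average of $r_t-v(s_t)$ is at least $-4\ell/g^2$.
\end{claim}

\begin{proof}
We may assume that $\ell\le g^2/4$. The finite chain $(s_t,k_t)$ enters a recurrent class. In that class neither a surprise nor an adoption is possible, because the sets $B_s$ only grow and, while they are fixed, so does the list of adopted options. In particular, $y=\bar y$ on the set $R'$ of game states that occur in it.

If a selection is running there, in some class $C$, it never ends. Then all options of $C$ have worth $0$, so $v(C)=0$ by Lemma \ref{lem option}, and the claim holds.

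Otherwise, P1 plays a stationary strategy on $R'$, and $R'$ is recurrent for it. The increment of $X_t^2$ has mean zero under the invariant law. By \eqref{drift}, $\chi=0$ throughout $R'$, so only neutral actions are used there. If $R'$ met no class, the default would be used on all of $R'$, which would make $R'$ a class. So $R'$ meets a class $C$, and is contained in it. The default leads to the states where the option adopted for $C$ specifies an action. That option cannot be an exit, so it is a cycle with $R=R'$. The average reward is its worth, which is at least $v(C)-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th point}]
Claims \ref{claim3}, \ref{claim4} and \ref{claim5} give, for all $s$ and $y$,
\[\gamma(s,\sigma,y)\ge v(s)-2\delta|S||B|-\frac{12c_2}{g^2n}.\]
Take $\delta:=\ep/(6|S||B|)$ and $n:=\lceil36c_2/(g^2\ep)\rceil$. Then $\gamma(s,\sigma,y)>v(s)-\ep$. So $\sigma$ is pointwise $\ep$-optimal, and its size is $O(1/\ep)$.
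\end{proof}

\section{Implications for robust MDPs}\label{sec rmdp}

An $s$-rectangular robust MDP with polyhedral uncertainty sets is a stochastic game in which the actions of P2 are the extreme points of these sets, and nature's choice is a stationary strategy \cite[Section 5]{GV}.

In the games of Theorem \ref{th counter}, the reward depends only on the state, so they are robust MDPs as they stand. They have Blackwell $\ep$-optimal policies, because the strategy of \cite{MN} uses only past states and rewards. For $\ep<1-1/L$, none of these policies has finite memory. This remains so even if the decision maker observes the extreme points drawn by nature.

When these extreme points are observed, Theorem \ref{th abs} shows that the dependence on nature's past choices identified in \cite{GV} can be carried by a single short counter in all instances arising from absorbing games. Under the same assumption, Theorem \ref{th point} gives in every polyhedral instance a policy with $\log_2(1/\ep)+O(1)$ bits of memory whose worst-case average return is at least $\lim_{\lambda\to0}v_\lambda-\ep$.

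We leave two questions open. The first is the least number of non-absorbing states for which Blackwell $\ep$-optimal automata may fail to exist; our results place it between two and five. The second is whether a finite automaton that also reads the stage number is always enough against a stationary opponent.

\begin{thebibliography}{99}
\bibitem{BK} T. Bewley and E. Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.} 1, 1976.
\bibitem{FW} M. Freidlin and A. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.
\bibitem{GPV} J. Grand-Cl\'ement, M. Petrik and N. Vieille. Beyond discounted returns: robust Markov decision processes with average and Blackwell optimality. Preprint, 2023.
\bibitem{GV} J. Grand-Cl\'ement and N. Vieille. Playing against a stationary opponent. arXiv:2503.15346, 2025.
\bibitem{HIM} K. A. Hansen, R. Ibsen-Jensen and P. B. Miltersen. The complexity of solving reachability games using value and strategy iteration. \emph{Proc. CSR}, 2011.
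\bibitem{HIN21} K. A. Hansen, R. Ibsen-Jensen and A. Neyman. Absorbing games with a clock and two bits of memory. \emph{Games Econom. Behav.} 128, 2021.
\bibitem{HIN25} K. A. Hansen, R. Ibsen-Jensen and A. Neyman. Stochastic games with limited public memory. arXiv:2505.02623, 2025.
\bibitem{HC} M. Hellman and T. Cover. Learning with finite memory. \emph{Ann. Math. Statist.} 41, 1970.
\bibitem{Ko} E. Kohlberg. Repeated games with absorbing states. \emph{Ann. Statist.} 2, 1974.
\bibitem{KPR} J. K\v{r}et\'insk\'y, G. A. P\'erez and J.-F. Raskin. Learning-based mean-payoff optimization in an unknown MDP under omega-regular constraints. arXiv:1804.08924, 2018.
\bibitem{La} R. Laraki. Explicit formulas for repeated games with absorbing states. \emph{Internat. J. Game Theory} 39, 2010.
\bibitem{LR} F. T. Leighton and R. Rivest. Estimating a probability using finite memory. \emph{IEEE Trans. Inform. Theory} 32, 1986.
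\bibitem{LW} L. Lov\'asz and P. Winkler. Exact mixing in an unknown Markov chain. \emph{Electron. J. Combin.} 2, R15, 1995.
\bibitem{MN} J.-F. Mertens and A. Neyman. Stochastic games. \emph{Internat. J. Game Theory} 10, 1981.
\bibitem{Ro} H. Robbins. A sequential decision problem with a finite memory. \emph{Proc. Natl. Acad. Sci. USA} 42, 1956.
\bibitem{Sh} L. S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem{Vi} N. Vieille. Two-player stochastic games I: a reduction. \emph{Israel J. Math.} 119, 2000.
\bibitem{WS} S. Wang and N. Si. Non-rectangular average-reward robust MDPs: optimal policies and their transient values. arXiv:2603.00945, 2026.
\bibitem{WKR} W. Wiesemann, D. Kuhn and B. Rustem. Robust Markov decision processes. \emph{Math. Oper. Res.} 38, 2013.
\end{thebibliography}

\end{document}
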